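# Cuspidal ℓ-modular representations of GL_n(D) with linear or twisted linear periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-Archimedean local field of odd residual characteristic $p$, let $G$ be an inner form of a general linear group over $F$, and let $\tau$ be an inner or Galois involution of $G$. For a prime $\ell\notin\{2,p\}$, we characterize the $G^\tau$-distinguished cuspidal $\overline{\mathbb F}_\ell$-representations of $G$ in terms of types. We prove that each of them occurs in the reduction of a distinguished cuspidal $\ell$-adic representation. For $\mathrm{GL}_{2n}(F)$ in characteristic $0$, we deduce criteria for linear and twisted linear periods in terms of the modular Langlands parameter.

## 1. Introduction

### 1.1

Let $F$ be a non-Archimedean local field of residual characteristic $p\neq2$, let $A=\mathrm M_n(D)$ be a central simple $F$-algebra, and put $G=A^\times$. Let $\tau$ be a continuous ring automorphism of $A$ of order $2$. There are three possibilities:

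1. $\tau$ is inner and $G^\tau$ is a maximal Levi subgroup (*linear* case);
2. $\tau$ is inner and $G^\tau$ is the centralizer of a quadratic extension $K$ of $F$ in $A$ (*twisted linear* case);
3. $\tau$ is non-trivial on $F$ (*Galois* case).

A smooth representation of $G$ is *distinguished* if it has a non-zero $G^\tau$-invariant linear form.

### 1.2

For complex cuspidal representations and $F$ of characteristic $0$, distinction in the two inner cases is read off the Langlands parameter $\phi$.

1. A cuspidal representation of $\mathrm{GL}_{2n}(F)$ is distinguished by $\mathrm{GL}_n(F)\times\mathrm{GL}_n(F)$ if and only if $\phi$ is symplectic ([JNQ]; see [ALMSY] for inner forms).
2. In the twisted linear case, a cuspidal representation of $\mathrm{GL}_n(D)$ is distinguished if and only if $\phi$ is symplectic and the root number $\mathsf e_K(\phi)$ of its restriction to $K$ equals $(-1)^n$. This was conjectured by Prasad and Takloo-Bighash [PT] and proved by Xue [X] and Sécherre [S3].

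### 1.3

Now take coefficients in $\overline{\mathbb F}_\ell$, with $\ell\neq p$. The theory is well developed for the Galois involution of the split group. Sécherre treated supercuspidal representations [S2], and Kurinczuk, Matringe and Sécherre reduced the cuspidal case to level $0$ [KMS1]. They then proved that, for $\ell\neq2$, a distinguished cuspidal representation has a distinguished cuspidal lift [KMS2]. For related modular results, see [CLL], [Z] on unitary periods, [KMS3] on finite groups and [LL] on division algebras.

To our knowledge, the modular counterparts of the two statements of §1.2 were open in general rank. We establish them here for odd $\ell$.

### 1.4

Our main result holds in the three cases of §1.1, with $F$ of any characteristic.

**Theorem 1.1.** *Suppose that $\ell\notin\{2,p\}$.*

1. *Every distinguished cuspidal $\overline{\mathbb F}_\ell$-representation of $G$ occurs in the reduction of a distinguished integral cuspidal $\overline{\mathbb Q}_\ell$-representation.*
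2. *The reduction of a distinguished integral cuspidal $\overline{\mathbb Q}_\ell$-representation of $G$ has a distinguished irreducible component.*

*In particular, if $D=F$, a cuspidal $\overline{\mathbb F}_\ell$-representation is distinguished if and only if it has a distinguished cuspidal lift.*

When $D\ne F$, such a reduction may be reducible. Theorem 5.3 gives a necessary and sufficient condition for distinction, in terms of types, for every $D$.

### 1.5

Suppose that $F$ has characteristic $0$ and residual cardinality $q$. Let $\pi$ be a cuspidal $\overline{\mathbb F}_\ell$-representation of $\mathrm{GL}_{2n}(F)$, and $\phi$ its semisimple parameter [V2]. Write $t$ for the length of the restriction of $\phi$ to inertia, and $F_t$ for the unramified extension of $F$ of degree $t$. Let $\phi_0$ be an irreducible component of the restriction of $\phi$ to the Weil group of $F_t$.

**Theorem 1.2.** *Suppose that $\ell\notin\{2,p\}$.*

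1. *The representation $\pi$ is distinguished by $\mathrm{GL}_n(F)\times\mathrm{GL}_n(F)$ if and only if one of the following holds:*
   - *(a) $\pi$ is supercuspidal and $\phi$ is symplectic;*
   - *(b) $\pi$ is not supercuspidal, $t$ is even, $q^{t/2}\equiv-1 \pmod \ell$, and $\phi_0$ is conjugate-symplectic with respect to $F_t/F_{t/2}$.*
2. *If (a) or (b) holds, then $\pi$ has cuspidal lifts with symplectic parameter, and all of them have the same root number $\mathsf e_K$, denoted $\mathsf e_K(\pi)$.*
3. *The representation $\pi$ is distinguished by $\mathrm{GL}_n(K)$ if and only if (a) or (b) holds and $\mathsf e_K(\pi)=1$.*

The complex criterion thus does not carry over verbatim. Suppose that $q$ has order $3$ modulo $\ell$. Let $\sigma$ be a tame irreducible symplectic parameter of dimension $2$, and let $\nu$ be the absolute value. Then $\sigma\nu^{-1}\oplus\sigma\oplus\sigma\nu$ is symplectic and is the parameter of a cuspidal representation of $\mathrm{GL}_6(F)$. Here $t=6$ and $q^3\equiv1$, so this representation has no linear period.

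### 1.6

We follow the central idea of [KMS1]. A cuspidal representation is induced from a type, built from a Heisenberg representation $\eta$ and a cuspidal representation $V$ of a finite general linear group. If the extension of $\eta$ is chosen to be itself distinguished, the distinction problem passes to $V$.

Two things are needed to apply this to a general $\tau$. First, only $\tau$-selfdual simple characters should contribute. This is known for tame complex representations [HM], for complex representations and inner involutions [S3], and in the split Galois case [S2]. Second, a distinguished extension of $\eta$ should exist. Section 5 gives short proofs of both facts, uniform in $\tau$, $D$ and the coefficient field.

### 1.7

Three finite symmetric pairs then arise. Two of them are covered by [KMS2], and the third is dealt with by the next theorem. The notation $\mathrm{st}_r(\varrho)$ is recalled in §3.3.

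**Theorem 1.3.** *Let $\mathbf k_2/\mathbf k$ be a quadratic extension of finite fields of characteristic $p$, put $q=|\mathbf k|$, and let $m$ be even. Suppose that $\ell\notin\{2,p\}$. For a cuspidal $\overline{\mathbb F}_\ell$-representation $V=\mathrm{st}_r(\varrho)$ of $\mathrm{GL}_m(\mathbf k)$, the following are equivalent:*

1. *$V$ is distinguished by $\mathrm{GL}_{m/2}(\mathbf k_2)$;*
2. *$\varrho$ is selfdual, and either $r=1$, or $r=m$, or $r$ is odd and $q^{m/2}\equiv-1\pmod\ell$;*
3. *$V$ has a cuspidal lift distinguished by $\mathrm{GL}_{m/2}(\mathbf k_2)$.*

The congruence comes from computing a gamma factor of pairs in two ways. Testing distinction by such factors goes back to Ok and Offen [O], and they are also used in [KMS2]. Our computation rests on a commutativity property of Whittaker functions on the symmetric space, proved by the method of Gelfand and Kazhdan.

We do not treat $p=2$, nor periods twisted by a character. For $\ell=2$, Theorem 1.1 is false (Remark 6.1).

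**Structure of the paper.** Sections 2 and 3 contain notation and background. Section 4 is devoted to finite groups, and Section 5 to the reduction to level $0$. Theorems 1.1 and 1.2 are proved in Section 6.

## 2. Notation

### 2.1

Throughout, $p$ is odd, $\ell\notin\{2,p\}$ is a prime, and $R$ is $\overline{\mathbb Q}_\ell$ or $\overline{\mathbb F}_\ell$. We fix an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Representations are smooth and have coefficients in $R$.

Let $\xi$ be a representation of a subgroup $S$ of a group with involution $\tau$. We write $\xi^\vee$ for its contragredient, and $\xi^g$ for the representation $x\mapsto\xi(gxg^{-1})$ of $S^g=g^{-1}Sg$. We call $\xi$ *distinguished* if it has a non-zero linear form invariant under the $\tau$-fixed elements of $S$. We call it *$\tau$-selfdual* if $\tau(S)=S$ and $\xi^\vee\simeq\xi\circ\tau$.

### 2.2

Let $\tilde\xi$ be a finite-dimensional $\overline{\mathbb Q}_\ell$-representation with a stable lattice, and let $\xi$ be the reduction of this lattice. For any subgroup $S'$, the $S'$-invariant forms which are integral on the lattice form a saturated module. Hence

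$$\dim\operatorname{Hom}_{S'}(\tilde\xi,\overline{\mathbb Q}_\ell)\leqslant\dim\operatorname{Hom}_{S'}(\xi,\overline{\mathbb F}_\ell).\tag{2.1}$$

We say that $\tilde\xi$ *lifts* $\xi$.

## 3. Basic results

### 3.1

The following lemma is well known.

**Lemma 3.1.** *Let $\tau$ be a continuous automorphism, with $\tau^2=1$, of a locally profinite group $S$. Let $Q$ be a $\tau$-stable normal pro-$p$-subgroup.*

1. *The map $S^\tau\to(S/Q)^\tau$ is surjective.*
2. *For an irreducible representation $\xi$ of $Q$, the space $\operatorname{Hom}_{Q^\tau}(\xi,R)$ has dimension $1$ if $\xi$ is $\tau$-selfdual, and is zero otherwise.*

*Proof.* Suppose that $g^{-1}\tau(g)\in Q$, and let $y$ be its square root in $Q$. Then $\tau(y)=y^{-1}$ and $gy$ is fixed by $\tau$. This proves (1).

For (2), we may assume that $Q$ is finite and that $R$ has characteristic $0$. Put $Y=\{y\in Q:\tau(y)=y^{-1}\}$. The computation above gives $Q=Q^\tau Y$ and $|Y|=[Q:Q^\tau]$. The anti-involution $g\mapsto\tau(g)^{-1}$ thus fixes every double coset of $Q^\tau$. By Gelfand's argument, $R[Q/Q^\tau]$ is multiplicity free and its components are $\tau$-selfdual.

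By [KM], $|Y|=\sum\varepsilon(\xi)\dim\xi$, where $\xi$ runs over the $\tau$-selfdual irreducible representations and $\varepsilon(\xi)$ is the sign of the bilinear form expressing selfduality. As $\dim\xi$ is odd, $\varepsilon(\xi)=1$. Comparing dimensions, every such $\xi$ occurs in $R[Q/Q^\tau]$. ∎

### 3.2

We recall what we need from type theory ([S1], [MS] Sections 2 and 3). Fix a $\tau$-invariant character $\psi_F$ of $F$, trivial on $\mathfrak p_F$ and not on $\mathcal O_F$.

Let $\theta$ be a maximal simple character of $G$, attached to a simple stratum $[\mathfrak a,\beta]$. Let $B$ be the centralizer of $\beta$ in $A$, so that $\mathfrak b=\mathfrak a\cap B$ is a maximal order in $B$. We write $\mathrm U^1_{\mathfrak a}$ for the pro-$p$-radical of $\mathfrak a^\times$. We include level $0$, where $\beta=0$ and $\theta$ is the trivial character of $\mathrm U^1_{\mathfrak a}$.

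**(T1)** The character $\theta$ determines the principal order $\mathfrak a$ and groups $H^1\subseteq J^1\subseteq J^0\subseteq\mathbf J$ ([D] Section 2). Here $H^1$ is the domain of $\theta$ and $\mathbf J$ is its normalizer. One has
$$\mathbf J=N_{B^\times}(\mathfrak b)J^1,\qquad J^0=\mathfrak b^\times J^1,\qquad J^1=\mathbf J\cap\mathrm U^1_{\mathfrak a},\qquad J^1\cap B=\mathrm U^1_{\mathfrak b},$$
and $\mathbf J/J^0\simeq\mathbb Z$. The group $J^0$ is the unit group of an order $\mathfrak j$ with radical $J^1-1$ and residue algebra $\mathrm M_m(\mathbf k)$, for a finite field $\mathbf k$. We put $\mathsf G=J^0/J^1=\mathrm{GL}_m(\mathbf k)$. If $\beta\neq0$, then $\theta(1+x)=\psi_F(\operatorname{trd}(\beta x))$ for $x\in\beta^{-1}\mathfrak a$.

**(T2)** There is a unique irreducible representation $\eta$ of $J^1$ containing $\theta$. An element $g$ intertwines $\theta$ if and only if $g\in J^1B^\times J^1$. In that case $\operatorname{Hom}_{J^1\cap J^{1g}}(\eta,\eta^g)$ is a line. There is an extension $\kappa_0$ of $\eta$ to $J^0$ such that, for all these $g$, this line equals $\operatorname{Hom}_{J^0\cap J^{0g}}(\kappa_0,\kappa_0^g)$.

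**(T3)** Two intertwining maximal simple characters, attached to conjugate orders and to elements $\beta$ of the same degree and valuation, are endo-equivalent [BSS]. They are therefore $G$-conjugate ([D] Section 2).

**(T4)** Let $\kappa$ extend $\eta$ to $J^0$, let $V$ be a cuspidal representation of $\mathsf G$, and put $\lambda=\kappa\otimes V$. Let $\mathbf J_\lambda$ be the stabilizer in $\mathbf J$ of the class of $\lambda$, and let $\Lambda$ extend $\lambda$ to $\mathbf J_\lambda$. We call $(\mathbf J_\lambda,\Lambda)$ a *type*. Its compact induction to $G$ is irreducible and cuspidal, and every cuspidal representation of $G$ arises in this way ([MS] Théorème 3.11).

Since $p$ is odd, every character of $\mathsf G$ factors through the determinant. Consequently, *any two extensions of $\eta$ to $J^0$ agree on all pro-$p$-subgroups.*

By Mackey's formula, a cuspidal representation is distinguished if and only if it is induced from a distinguished type.

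### 3.3

Let $\mathbf k$ be a finite field of characteristic $p$ with $q$ elements, and $\mathbf k_a$ its extension of degree $a$. Put $\mathsf G_m=\mathrm{GL}_m(\mathbf k)$, and let $N$ be its upper unitriangular subgroup. Fix a non-trivial character $\psi$ of $\mathbf k$, and set $\psi(u)=\psi(\sum u_{i,i+1})$ for $u\in N$. A *Whittaker vector* is a vector on which $N$ acts by $\psi$.

We use the following facts ([J], [V1] III.1 and III.2, [KMS1] Section 3).

- A cuspidal representation of $\mathsf G_m$ restricts to the mirabolic subgroup $P$ as $\operatorname{Ind}_N^P\psi$.
- Cuspidal $\overline{\mathbb Q}_\ell$-representations are parametrized by Galois orbits of regular characters of $\mathbf k_m^\times$. Their reductions are irreducible and cuspidal, and exhaust the cuspidal $\overline{\mathbb F}_\ell$-representations.
- A cuspidal $\overline{\mathbb F}_\ell$-representation is the generic subquotient $\mathrm{st}_r(\varrho)$ of $\varrho\times\dots\times\varrho$ ($r$ factors), for a unique supercuspidal representation $\varrho$ of $\mathsf G_f$, with $m=rf$. Either $r=1$, or $r=e\ell^v$ with $e$ the order of $q^f$ modulo $\ell$.
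- The representation $\varrho$ is parametrized by a regular $\overline{\mathbb F}_\ell$-character $\xi$ of $\mathbf k_f^\times$. The cuspidal lifts of $\mathrm{st}_r(\varrho)$ correspond to the regular lifts of $\xi\circ\mathrm N_{\mathbf k_m/\mathbf k_f}$.

If $\varrho$ is selfdual, then either $f=1$ and $\xi^2=1$, or $f$ is even and the order of $\xi$ divides $q^{f/2}+1$.

## 4. The finite field case

In this section, $\tau$ is a ring automorphism of $\mathrm M_m(\mathbf k)$ with $\tau^2=1$, and $\mathsf G=\mathsf G_m$.

### 4.1

Up to conjugacy, $\tau$ is of one of four kinds:

- **(G)** $\tau$ is non-trivial on $\mathbf k$, and $\mathsf G^\tau=\mathrm{GL}_m(\mathbf k^\tau)$;
- **(L)** $\tau=\operatorname{Ad}(\delta)$ with $\delta^2=1$, and $\mathsf G^\tau=\mathsf G_{m/2}\times\mathsf G_{m/2}$;
- **(T)** $\tau=\operatorname{Ad}(\delta)$ with $\delta^2$ a non-square scalar, and $\mathsf G^\tau=\mathrm{GL}_{m/2}(\mathbf k_2)$;
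- **(U)** $\tau=\operatorname{Ad}(\delta)$ with $\delta^2=1$, and the eigenvalues $1$, $-1$ of $\delta$ have different multiplicities.

We call $\tau$ *unbalanced* if it is of kind (U) and $m\geqslant2$. The goal of this section is the following result.

**Theorem 4.1.** *Let $V$ be a distinguished cuspidal $\overline{\mathbb F}_\ell$-representation of $\mathsf G$. Then $\operatorname{Hom}_{\mathsf G^\tau}(V,\overline{\mathbb F}_\ell)$ is a line, and $V$ has a distinguished cuspidal lift.*

For $m=1$, take the lift of the character $V$ of the same order. From now on, $m\geqslant2$.

### 4.2

Call a matrix *relevant* if $\psi$ is trivial on its centralizer in $N$.

**Lemma 4.2.** *Let $x\in\mathsf G$ have scalar square.*

1. *The matrix $x$ is $N$-conjugate to a monomial matrix.*
2. *Suppose that $x$ is monomial and relevant, and write $xe_i=t_ie_{s(i)}$. Then $\{1,\dots,m\}$ is a disjoint union of intervals $[a,b]$, on each of which*
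$$s(i)=m+1-b+(i-a),\qquad t_i=(-1)^{i-a}t_a.$$

*Proof.* Let $y$ be the unique monomial matrix with $x\in NyN$. As $x^{-1}$ is a scalar multiple of $x$, uniqueness gives $y^2=x^2$. After conjugating, $x=yu$ with $u\in N$, and then $y^{-1}uy=u^{-1}$. If $v$ is the square root of $u$ in $N$, we get $vxv^{-1}=vyv=y$.

For (2), suppose that $s(i)<s(i+1)$. The matrix
$$Y=E_{i,i+1}+xE_{i,i+1}x^{-1}=E_{i,i+1}+t_it_{i+1}^{-1}E_{s(i),s(i+1)}$$
is strictly upper triangular and commutes with $x$. Thus $\psi(1+cY)=1$ for all $c\in\mathbf k$. This forces $s(i+1)=s(i)+1$ and $t_{i+1}=-t_i$.

So $s$ is a translation on each maximal interval on which it increases. The images of these intervals are disjoint intervals, and they occur in decreasing order. This gives the formula. ∎

**Lemma 4.3.** *If $\tau$ is unbalanced, then $\operatorname{Hom}_{\mathsf G^\tau}(V,\chi)=0$ for every cuspidal representation $V$ of $\mathsf G$ and every character $\chi$ of $\mathsf G^\tau$.*

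*Proof.* This is clear if $\delta$ is scalar. Otherwise, we may take $\delta$ diagonal with last entry $-1$, the eigenvalue $-1$ having multiplicity less than $m/2$.

Suppose that the space is non-zero. The character $\chi$ is trivial on $p$-elements. By Mackey's formula for $\operatorname{Ind}_N^P\psi$, some $P$-conjugate $x$ of $\delta$ is relevant, and we may take it monomial. Its last row is that of $\delta$, so $s(m)=m$. There is then only one interval in Lemma 4.2, and $x=\operatorname{diag}(\dots,-1,1,-1)$. This contradicts the multiplicity of $-1$. ∎

### 4.3

We prove Theorem 4.1 for the kinds (G) and (L). Multiplicity one is [S2] Remark 4.3 and Corollary 2.16.

Choose a quadratic extension $E/E_0$ of local fields, with $E$ of residue field $\mathbf k$, which is unramified for (G) and ramified for (L). Choose a uniformizer $\varpi$ of $E$ with $\varpi\in E_0$ or $\varpi^2\in E_0$ respectively. Let $\pi$ be the level $0$ cuspidal representation of $\mathrm{GL}_m(E)$ attached to $V$ whose central character takes the following value at $\varpi$:

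- $1$, for (G);
- the sign by which the matrix exchanging the two blocks acts on $\operatorname{Hom}_{\mathsf G^\tau}(V,\overline{\mathbb F}_\ell)$, for (L).

The computation behind the level $0$ criterion of [KMS1] (stated there in §1.6) shows that $\pi$ is distinguished by $\mathrm{GL}_m(E_0)$. By the main theorem of [KMS2], it has a distinguished cuspidal lift. This lift has level $0$ and is attached to a cuspidal lift of $V$. The latter is $\mathsf G^\tau$-distinguished, by the same criterion.

### 4.4

Only kind (T) remains. Fix a non-square $\alpha\in\mathbf k$. For even $m$, let
$$X_m=\{x\in\mathsf G_m:x^2=\alpha\},$$
and let $\mathcal F_m$ be the space of $\overline{\mathbb F}_\ell$-valued functions on $X_m$. The set $X_m$ is a single conjugacy class. An irreducible representation is therefore distinguished if and only if it embeds in $\mathcal F_m$.

Let $w_m$ be the antidiagonal matrix with entry $(-1)^i$ in row $i$. Put
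$$\iota(g)=w_m^{-1}\,{}^tg^{-1}w_m,\qquad x^\iota=-w_m^{-1}\,{}^tx\,w_m,\qquad \varphi^\iota(x)=\varphi(x^\iota),$$
for $g\in\mathsf G_m$, $x\in X_m$ and $\varphi\in\mathcal F_m$. The involution $\iota$ preserves $N$ and $\psi$, and $(g\varphi)^\iota=\iota(g)\varphi^\iota$.

**Lemma 4.4.** *Every Whittaker vector $\varphi\in\mathcal F_m$ satisfies $\varphi^\iota=\varphi$.*

*Proof.* Both functions are Whittaker vectors, so they vanish at non-relevant points. By Lemma 4.2, it suffices to show that $x^\iota=x$ for $x$ monomial and relevant. This amounts to $w_mx$ being symmetric.

For $i$ in an interval $[a,b]$, the $i$th column of $w_mx$ has its non-zero entry in row $m+1-s(i)=a+b-i$. That entry is $(-1)^{a+b-i}t_i$, which is constant on $[a,b]$. ∎

The next lemma is an instance of Gelfand's trick.

**Lemma 4.5.** *A distinguished irreducible $\overline{\mathbb F}_\ell$-representation $\Pi$ of $\mathsf G_m$ is selfdual, and $\operatorname{Hom}_{\mathsf G_m}(\Pi,\mathcal F_m)$ is a line.*

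*Proof.* We first show that any $x,y\in X_m$ are exchanged by some element of $\mathsf G_m$. Put $S=x+y$ and $T=x-y$. Then $ST=-TS$ and $S^2+T^2=4\alpha$. We need an element commuting with $S$ and anticommuting with $T$. The Fitting decomposition for $S$ is $T$-stable, so we may assume that $S$ is invertible or nilpotent.

If $S$ is invertible, take $S$ itself. If $S$ is nilpotent, write $4\alpha-S^2=\alpha Z^2$, with $Z$ an invertible polynomial in $S^2$. Then $T_0=TZ^{-1}$ has square $\alpha$ and makes $\mathbf k^m$ a $\mathbf k_2$-vector space, on which $S$ is nilpotent and antilinear. Choose a Jordan basis for $S$. The antilinear map fixing this basis commutes with $S$ and anticommutes with $T_0$, as required.

It follows that every invariant function on $X_m\times X_m$ is symmetric. Since every matrix is conjugate to its transpose, $\Pi^\vee\simeq\Pi\circ\iota$, so there is an embedding $j'$ of $\Pi^\vee$ in $\mathcal F_m$. Let $j$ be any embedding of $\Pi$, and let $(v_i)$, $(v_i^\vee)$ be dual bases. The invariant function $\sum j(v_i)\otimes j'(v_i^\vee)$ is symmetric, whence $j(\Pi)=j'(\Pi^\vee)$. So $\Pi$ is selfdual, and all embeddings of $\Pi$ have the same image. ∎

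### 4.5

We now introduce a finite version of Shahidi's local coefficient (compare [SZ]).

Let $P^\pm_{a,b}=(\mathsf G_a\times\mathsf G_b)U^\pm_{a,b}$ be the upper and lower block triangular subgroups of $\mathsf G_{a+b}$. Let $\omega$ be the block permutation matrix conjugating $\operatorname{diag}(g_1,g_2)$ to $\operatorname{diag}(g_2,g_1)$, for $g_1\in\mathsf G_a$ and $g_2\in\mathsf G_b$.

Let $V_1$, $V_2$ be representations of $\mathsf G_a$, $\mathsf G_b$ whose Whittaker vectors form lines, spanned by $v_1$, $v_2$. Put
$$V_1\times V_2=R[\mathsf G_{a+b}]\otimes_{R[P^-_{a,b}]}(V_1\otimes V_2).$$
The Whittaker vectors of $V_1\times V_2$ form the line spanned by
$$v_1*v_2=\sum_{u\in U^+_{a,b}}\psi(u)^{-1}u(v_1\otimes v_2).$$
There is an intertwining operator $\mathcal T:V_2\times V_1\to V_1\times V_2$ given by
$$\mathcal T(y_2\otimes y_1)=\omega\sum_{u\in U^+_{a,b}}u(y_1\otimes y_2).$$
Define the scalar $c(V_1,V_2)$ by
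$$\mathcal T(v_2*v_1)=c(V_1,V_2)\,v_1*v_2.$$

**Lemma 4.6.** *Let $\varrho$ be a supercuspidal $\overline{\mathbb F}_\ell$-representation of $\mathsf G_f$ having a cuspidal lift $\tilde\varrho$ with trivial central character. Then*
$$c(\mathrm{st}_r(\varrho),\varrho)=\bigl(-q^{f(f-1)/2}\bigr)^r.$$

*Proof.* By functoriality, $c(V_1,V_2)$ does not change when $V_1$ is replaced by its generic subquotient. So we may replace $\mathrm{st}_r(\varrho)$ by the product of $r$ copies of $\varrho$.

Then $\mathcal T$ is the standard intertwining operator, on a product of $r+1$ copies of $\varrho$, attached to a cycle of length $r$ in the Coxeter sense. It is thus a product of $r$ operators attached to simple reflections. Each is induced from the operator on $\varrho\times\varrho$, and so acts on the Whittaker line by $c(\varrho,\varrho)$.

This scalar is the reduction of $c(\tilde\varrho,\tilde\varrho)$. On $\tilde\varrho\times\tilde\varrho$, the Bruhat decomposition, cuspidality and Schur orthogonality give the usual quadratic relation (see [J]):
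$$\mathcal T^2=q^{f^2}+\frac{|\mathsf G_f|}{\dim\tilde\varrho}\,\mathcal T=q^{f^2}+q^{f(f-1)/2}(q^f-1)\,\mathcal T.$$
The eigenvalues are $q^{f(f+1)/2}$ and $-q^{f(f-1)/2}$. Since $\mathcal T$ has trace $0$, the negative one belongs to the larger of the two irreducible components. That component is the generalized Steinberg representation, which is the generic one. ∎

**Lemma 4.7.** *Let $V_1$, $V_2$ be distinguished cuspidal $\overline{\mathbb F}_\ell$-representations of $\mathsf G_a$, $\mathsf G_b$, with $a\neq b$ both even. Then $c(V_1,V_2)=q^{ab/2}$.*

*Proof.* As $a\ne b$, the $U^-_{a,b}$-invariants of $V_1\times V_2$ are just $V_1\otimes V_2$. They generate $V_1\times V_2$ and meet every non-zero subrepresentation. So $V_1\times V_2$ is irreducible, and so is $V_2\times V_1$.

Realize $V_1$, $V_2$ inside $\mathcal F_a$, $\mathcal F_b$. For $y_i\in V_i$, let $[y_1,y_2]\in\mathcal F_{a+b}$ be the function supported on $X_{a+b}\cap P^-_{a,b}$ whose value at a matrix with diagonal blocks $x_1,x_2$ is $y_1(x_1)y_2(x_2)$. This defines an embedding $\mathcal E$ of $V_1\times V_2$ in $\mathcal F_{a+b}$. We define $\mathcal E'$ on $V_2\times V_1$ in the same way.

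By Lemma 4.5, $\mathcal E\circ\mathcal T$ is a multiple of $\mathcal E'$. To find the factor, apply both maps to $y_2\otimes y_1$ and evaluate at $\operatorname{diag}(x_2,x_1)$. With $x=\operatorname{diag}(x_1,x_2)$, the first map gives
$$\sum_{u\in U^+_{a,b}}[y_1,y_2](u^{-1}xu).$$
A term is non-zero only if $u$ commutes with $x$. Such $u$ correspond to $\mathbf k_2$-linear maps between spaces of dimensions $b/2$ and $a/2$, so there are $q^{ab/2}$ of them. Therefore $\mathcal E\circ\mathcal T=q^{ab/2}\mathcal E'$, and
$$c(V_1,V_2)\,\mathcal E(v_1*v_2)=q^{ab/2}\,\mathcal E'(v_2*v_1).\tag{4.1}$$

Since $a$ and $b$ are even, $\iota$ maps $U^\pm_{a,b}$ onto $U^\pm_{b,a}$, and $[y_1,y_2]^\iota=[y_2^\iota,y_1^\iota]$. By Lemma 4.4, $v_i^\iota=v_i$, so that
$$\mathcal E(v_1*v_2)^\iota=\mathcal E'(v_2*v_1).$$
By Lemma 4.4 again, the non-zero Whittaker vector $\mathcal E(v_1*v_2)$ is fixed by $\iota$. We conclude by (4.1). ∎

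### 4.6

We can now prove Theorem 1.3. With Lemma 4.5, this completes the proof of Theorem 4.1.

In characteristic $0$, the cuspidal representation with parameter $\tilde\xi$ is distinguished by $\mathrm{GL}_{m/2}(\mathbf k_2)$ if and only if $\tilde\xi$ is trivial on $\mathbf k_{m/2}^\times$ ([L] Theorem 3.3; see also [CM]). Equivalently, the order of $\tilde\xi$ divides $q^{m/2}+1$.

*(3) implies (1).* This is (2.1).

*(2) implies (3).* Let $\xi$ be a parameter of $\varrho$. If $r=1$, take the lift of $\xi$ of the same order.

Suppose that $r>1$. If $r=m$, then $m=e\ell^v$, with $e$ the order of $q$ modulo $\ell$. As $\ell$ is odd, $e$ is even and $q^{m/2}\equiv-1$. So in both remaining cases, the $\ell$-part of $q^m-1$ divides $q^{m/2}+1$. The order of $\xi$ also divides $q^{m/2}+1$: it is at most $2$ if $r=m$, and it divides $q^{f/2}+1$ if $r$ is odd. Hence every cuspidal lift of $V$ is distinguished.

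*(1) implies (2).* By Lemma 4.5, $V$ is selfdual, and therefore so is $\varrho$. We may assume that $r>1$ and $f>1$, so that $f$ is even. By the case $r=1$, the representation $\varrho$ has a distinguished cuspidal lift, whose central character is necessarily trivial. In particular, $\varrho$ is distinguished. Lemmas 4.6 and 4.7 give
$$(-1)^rq^{m(f-1)/2}\equiv q^{mf/2},\qquad\text{that is,}\qquad q^{m/2}\equiv(-1)^r\pmod\ell.$$
If $r=e\ell^v$ were even, the order $e$ of $q^f$ would be even, and $q^{m/2}=(q^f)^{r/2}\equiv-1$, a contradiction. So $r$ is odd and $q^{m/2}\equiv-1$. ∎

## 5. Reduction to level zero

In this section, $G$ and $\tau$ are as in §1.1, and we use the notation of §3.2.

### 5.1

We first locate the types which can be distinguished.

**Proposition 5.1.** *If $\lambda=\kappa\otimes V$ is distinguished, then $\theta$ is $\tau$-selfdual.*

*Proof.* Put $\theta'=\theta^{-1}\circ\tau$. This is a maximal simple character attached to $[\tau(\mathfrak a),-\tau(\beta)]$. Its groups are $J'^i=\tau(J^i)$, and $\kappa'=\kappa^\vee\circ\tau$ extends its Heisenberg representation.

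The restriction of $\lambda$ to $H^1$ is a multiple of $\theta$, so $\theta$ is trivial on $H^1\cap G^\tau$. By Lemma 3.1, $\theta$ and $\theta'$ agree on $H^1\cap\tau(H^1)$. The orders $\mathfrak a$ and $\tau(\mathfrak a)$ are principal of the same period, hence conjugate. By (T3), $\theta'=\theta^g$ for some $g\in G$. This $g$ intertwines $\theta$, so $g\in J^1bJ^1$ with $b\in B^\times$.

Suppose that $\theta'\neq\theta$. Then $b$ does not normalize $\mathfrak b$. By the Cartan decomposition of $B^\times$, the image of $\mathfrak b^\times\cap(\mathrm U^1_{\mathfrak b})^b$ in $\mathsf G$ is the unipotent radical $\mathsf U$ of a proper parabolic subgroup. Consider the groups
$$Q_1=J^0\cap J'^1,\qquad Q_2=J^1\cap J'^0,\qquad Q_0=J^1\cap J'^1,\qquad Q=Q_1Q_2.$$
They are normal pro-$p$-subgroups of $J^0\cap J'^0$, and the image of $Q_1$ in $\mathsf G$ contains $\mathsf U$. Moreover,
$$Q/Q_0=(Q_1/Q_0)\times(Q_2/Q_0),$$
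and $\tau$ exchanges the two factors. By Lemma 3.1(1), and since $Q_2\subseteq J^1$, the groups $Q^\tau$ and $Q_1$ have the same image in $\mathsf G$. Thus the image of $Q^\tau$ contains $\mathsf U$.

Let $S$ be either $Q_0$ or $Q$. On $S$, the representations $\kappa$ and $\kappa'$ agree with $\kappa_0$ and $\kappa_0^g$ respectively. By (T2), $\operatorname{Hom}_S(\kappa,\kappa')$ is a line. So $\kappa|_S$ and $\kappa'|_S$ have exactly one irreducible component in common, and it has multiplicity $1$.

The set of common components is stable under $\xi\mapsto\xi^\vee\circ\tau$, and it contains every $\tau$-selfdual component of $\kappa|_S$. Hence $\kappa|_S$ has exactly one $\tau$-selfdual component, of multiplicity $1$. By Lemma 3.1(2), $\operatorname{Hom}_{S^\tau}(\kappa,R)$ is a line.

The lines obtained for $Q_0$ and for $Q$ must coincide; call this line $\mathcal L$. As $Q_0$ acts trivially on $V$, we get
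$$\operatorname{Hom}_{Q^\tau}(\kappa\otimes V,R)=\mathcal L\otimes\operatorname{Hom}_{Q^\tau}(V,R)\subseteq\mathcal L\otimes\operatorname{Hom}_{\mathsf U}(V,R).$$
The right-hand side is zero because $V$ is cuspidal. This contradicts the distinction of $\lambda$. ∎

### 5.2

Suppose now that $\theta$ is $\tau$-selfdual. Then $\tau$ preserves $\mathfrak a$, $J^1$, $J^0$ and $\mathbf J$. It also preserves $\mathfrak j$, which is additively generated by its units. So it induces an automorphism of $\mathrm M_m(\mathbf k)$, to which Section 4 applies. We call $\theta$ *admissible* if this automorphism is not unbalanced.

By Lemma 3.1, $J^0\cap G^\tau$ maps onto $\mathsf G^\tau$, and $\operatorname{Hom}_{J^1\cap G^\tau}(\eta,R)$ is a line. Given an extension $\kappa$ of $\eta$, the group $J^0\cap G^\tau$ acts on this line through a character $\chi_\kappa$ of $\mathsf G^\tau$, defined by $l\circ\kappa(h)=\chi_\kappa(h)\,l$. For any representation $V$ of $\mathsf G$, we thus have
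$$\operatorname{Hom}_{J^0\cap G^\tau}(\kappa\otimes V,R)\simeq\operatorname{Hom}_{\mathsf G^\tau}(V,\chi_\kappa^{-1}).\tag{5.1}$$

The next result is the analogue, in our setting, of the distinguished extension of [KMS1].

**Proposition 5.2.** *If $\theta$ is admissible, then $\eta$ has a distinguished extension to $J^0$.*

*Proof.* In level $0$, take the trivial character. Assume that $\beta\neq0$, and put $\chi=\chi_{\kappa_0}$. It suffices to extend $\chi$ to a character of $\mathsf G$, and to twist $\kappa_0$ by the inverse of this extension.

This is immediate if $m=1$. It is also immediate for kind (G), since $\chi$ factors through the determinant. So suppose that $\tau$ acts on $\mathsf G$ as $\operatorname{Ad}(\delta)$, of kind (L) or (T). There is then a $w\in\mathsf G$ with $\tau(w)=-w$.

Apply the relation $\theta\circ\tau=\theta^{-1}$ to the formula for $\theta$ in (T1). This gives $\tau(\beta)\in-\beta\,\mathrm U^1_{\mathfrak a}$. As $\beta$ and $\tau(\beta)$ lie in $\mathbf J$, we get
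$$\tau(\beta)\in-\beta J^1.$$
Hence $\beta w$ is a $\tau$-fixed element of $\mathbf J/J^1$, and it lifts to some $h\in\mathbf J\cap G^\tau$.

By (T2), $h$ normalizes $\kappa_0$, so conjugation by $h$ fixes $\chi$. Since $\beta$ is central in $\mathbf J/J^1$, the character $\chi$ is invariant under $w$. There are two cases.

- For kind (L), $w$ exchanges the two factors of $\mathsf G^\tau$.
- For kind (T), write $\chi=\mu\circ\det_{\mathbf k_2}$. Then $\mu$ is invariant under $\mathrm{Gal}(\mathbf k_2/\mathbf k)$, so it factors through the norm.

In both cases, $\chi$ factors through the determinant of $\mathsf G$, and therefore extends. ∎

### 5.3

We arrive at the classification.

**Theorem 5.3.** *A cuspidal $\overline{\mathbb F}_\ell$-representation of $G$ is distinguished if and only if it is induced from a type $(\mathbf J_\lambda,\Lambda)$ with the following properties:*

1. *its simple character is $\tau$-selfdual and admissible;*
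2. *$\lambda=\kappa\otimes V$, where $\kappa$ is distinguished and $V$ has a $\mathsf G^\tau$-distinguished cuspidal lift;*
3. *the cyclic group $(\mathbf J_\lambda\cap G^\tau)/(J^0\cap G^\tau)$ acts trivially on $\operatorname{Hom}_{J^0\cap G^\tau}(\Lambda,\overline{\mathbb F}_\ell)$, which is a line.*

*If the type is distinguished, (2) holds for every choice of a distinguished extension $\kappa$.*

*Proof.* Let $(\mathbf J_\lambda,\Lambda)$ be a distinguished type. Property (1) follows from Proposition 5.1, formula (5.1) and Lemma 4.3.

By Proposition 5.2, there is a distinguished extension $\kappa$. Choose any such $\kappa$ and write $\lambda=\kappa\otimes V$. As $\chi_\kappa=1$, formula (5.1) shows that $V$ is distinguished. Theorem 4.1 then gives (2), and shows that the space in (3) is a line. This line is spanned by the $\mathbf J_\lambda\cap G^\tau$-invariant form on $\Lambda$, whence (3).

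Conversely, (2.1), (5.1) and (3) show that a type with these properties is distinguished. ∎

## 6. Distinguished lift theorems

### 6.1

We prove Theorem 1.1(1). Let $\pi$ be induced from a distinguished type $(\mathbf J_\lambda,\Lambda)$, with simple character $\theta$. The unique lift of $\theta$ is $\tau$-selfdual and admissible.

By Proposition 5.2, the corresponding Heisenberg representation has a distinguished extension $\tilde\kappa$. Its reduction $\kappa$ extends $\eta$, and is distinguished by (2.1). Write $\lambda=\kappa\otimes V$. Let $\tilde V$ be a distinguished cuspidal lift of $V$, as provided by Theorem 5.3, and put $\tilde\lambda=\tilde\kappa\otimes\tilde V$. By (5.1) and (2.1), the space
$$\mathcal M=\operatorname{Hom}_{J^0\cap G^\tau}(\tilde\lambda,\overline{\mathbb Q}_\ell)$$
is a line.

Since $\tilde\lambda$ lifts $\lambda$, the group $\mathbf J_{\tilde\lambda}$ is a subgroup of $\mathbf J_\lambda$, of finite index. Choose an extension $\tilde\Lambda$ of $\tilde\lambda$ to $\mathbf J_{\tilde\lambda}$. After twisting by a character of the cyclic group $\mathbf J_{\tilde\lambda}/J^0$, we may assume that $\tilde\Lambda$ is integral and lifts the restriction of $\Lambda$.

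The group $\mathbf J_{\tilde\lambda}\cap G^\tau$ acts on $\mathcal M$ by a character $\epsilon$, trivial on $J^0\cap G^\tau$. A suitable generator of $\mathcal M$ reduces to a generator of the line in Theorem 5.3(3). Hence $\epsilon$ takes values in $1+\mathfrak m$, where $\mathfrak m$ is the maximal ideal of $\overline{\mathbb Z}_\ell$.

The group $1+\mathfrak m$ is divisible, so $\epsilon$ extends to a character of $\mathbf J_{\tilde\lambda}/J^0$ with values in $1+\mathfrak m$. Twisting $\tilde\Lambda$ accordingly, we make it distinguished without changing its reduction.

The compact induction $\tilde\pi$ of $\tilde\Lambda$ is then cuspidal, integral and distinguished. Inducing a stable lattice of $\tilde\Lambda$, we see that $\tilde\pi$ reduces to
$$\operatorname{ind}_{\mathbf J_{\tilde\lambda}}^G(\Lambda)\simeq\operatorname{ind}_{\mathbf J_\lambda}^G\bigl(\Lambda\otimes\overline{\mathbb F}_\ell[\mathbf J_\lambda/\mathbf J_{\tilde\lambda}]\bigr).\tag{6.1}$$
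This representation has $\pi$ as a quotient.

For Theorem 1.1(2), let $\tilde\pi$ be distinguished, integral and cuspidal. It is induced from a distinguished integral type. By (2.1), the reduction of this type is distinguished, and hence so is its compact induction. The latter has finite length, so one of its irreducible subquotients is distinguished.

Finally, if $D=F$, then $\mathbf J=F[\beta]^\times J^0$ acts on $\mathsf G$ by inner automorphisms. Thus $\mathbf J_{\tilde\lambda}=\mathbf J_\lambda=\mathbf J$, and (6.1) is irreducible. ∎

**Remark 6.1.** The hypothesis $\ell\neq2$ cannot be dropped. Take $\ell=2$, $G=\mathrm{GL}_2(F)$ and residual cardinality $q\equiv1\pmod4$. Let $\pi$ be the level $0$ cuspidal representation attached to $\mathrm{st}_2(1)$, with trivial central character. Integration over $F^\times$ in its Kirillov model is invariant under the diagonal torus.

A cuspidal lift of $\pi$ comes from a regular character of $\mathbb F_{q^2}^\times$ of $2$-power order. If this character were trivial on $\mathbb F_q^\times$, its order would divide $q+1$, hence be at most $2$, and it would not be regular. So no lift has trivial central character.

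### 6.2

From now on, $F$ has characteristic $0$ and residual cardinality $q$. Let $W_F$ be its Weil group and $I_F$ the inertia subgroup.

Let $z:I_F\to\mathbb Z_\ell$ be a surjective tame character. Let $\Phi$ be a Frobenius element such that $z(\Phi x\Phi^{-1})=qz(x)$.

**Lemma 6.2.** *The irreducible $\overline{\mathbb Q}_\ell$-representations of $I_F$ can be labelled bijectively as $\varsigma_\zeta$, where $\varsigma$ is an irreducible $\overline{\mathbb F}_\ell$-representation of $I_F$ and $\zeta\in\overline{\mathbb Q}_\ell$ is a root of unity of $\ell$-power order. This can be done so that $\varsigma_\zeta$ lifts $\varsigma$ and*
$$(\varsigma_\zeta)^\vee\simeq(\varsigma^\vee)_{\zeta^{-1}},\qquad(\varsigma_\zeta)^\Phi\simeq(\varsigma^\Phi)_{\zeta^q}.$$

*Proof.* The kernel of $z$ has pro-order prime to $\ell$. An irreducible representation of it has dimension prime to $\ell$, and has stabilizer $z^{-1}(\ell^a\mathbb Z_\ell)$ for some $a$.

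Over $\overline{\mathbb F}_\ell$, it has a unique extension to this stabilizer. Over $\overline{\mathbb Q}_\ell$, it has a unique extension whose determinant has order prime to $\ell$, and the other extensions are the twists of this one by the characters $\zeta^{z/\ell^a}$. Induce to $I_F$ and apply Clifford theory. ∎

### 6.3

We prove Theorem 1.2. By [V2], the cuspidal lifts of $\pi$ correspond to the irreducible integral representations $\tilde\phi$ of $W_F$ whose semisimplified reduction is $\phi$. Moreover, $\pi$ is supercuspidal if and only if $\phi$ is irreducible. By Theorem 1.1 and §1.2(1), $\pi$ has a linear period if and only if some such $\tilde\phi$ is symplectic.

By Lemma 6.2, any such $\tilde\phi$ has exactly $t$ components on $I_F$. It is therefore induced from a representation $\tilde\phi_0$ of $W_{F_t}$ which is irreducible on $I_F$, and we may assume that $\tilde\phi_0$ lifts $\phi_0$. Write $\varsigma_\zeta$ for its restriction to $I_F$. Then
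$$\zeta^{q^t}=\zeta.$$
If $\zeta=1$, the $t$ conjugates of $\varsigma$ are distinct, and $\phi$ is irreducible.

We shall use the following observation.

**(∗)** *Suppose that $\phi_0^\vee\simeq\phi_0^{\Phi^j}$ and $\zeta^{q^j}=\zeta^{-1}$. Then $\tilde\phi_0$ has an unramified twist, with the same reduction, satisfying $\tilde\phi_0^\vee\simeq\tilde\phi_0^{\Phi^j}$.*

Indeed, by Lemma 6.2, $\tilde\phi_0^\vee\simeq\tilde\phi_0^{\Phi^j}\otimes\mu$ for some unramified character $\mu$. Since $\varsigma$ is irreducible, $\mu$ has trivial reduction. Twist $\tilde\phi_0$ by a square root of $\mu$ with trivial reduction.

Note also that, as $\ell\neq2$, the sign of a selfdual or conjugate-selfdual representation with irreducible reduction is preserved by reduction.

*The supercuspidal case.* If some $\tilde\phi$ is symplectic, then so is $\phi$. Conversely, suppose that $\phi$ is symplectic. Choose for $\tilde\phi_0$ an extension of $\varsigma_1$ lifting $\phi_0$. By (∗), we may arrange that $\tilde\phi$ is selfdual, and it is then symplectic.

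*The non-supercuspidal case.* Here $\zeta\neq1$ for every $\tilde\phi$. Suppose that $\tilde\phi$ is symplectic. Then $\tilde\phi_0^\vee\simeq\tilde\phi_0^{\Phi^j}$ for some $0\leqslant j<t$, so that $t$ divides $2j$ and $\zeta^{q^j}=\zeta^{-1}$. As $\zeta\neq1$ has odd order, $j\neq0$. Thus $j=t/2$ and $q^{t/2}\equiv-1\pmod\ell$.

Induction to $W_F$ takes a conjugate-selfdual representation to a selfdual one of the same sign ([GGP] Lemma 3.5). So $\tilde\phi_0$ is conjugate-symplectic, and so is $\phi_0$. This is (b).

Conversely, assume (b), and take any $\tilde\phi$. Since $\ell$ does not divide $q^{t/2}-1$, the relation $\zeta^{q^t}=\zeta$ gives $\zeta^{q^{t/2}}=\zeta^{-1}$. By (∗), we may assume that $\tilde\phi_0$ is conjugate-selfdual. It has the sign of $\phi_0$, so $\tilde\phi$ is symplectic. This proves (1), together with the existence statement in (2).

*The root number.* All cuspidal lifts of $\pi$ have the same endo-class. In positive level, $\mathsf e_K$ is constant on the cuspidal representations with symplectic parameter and given endo-class ([S3] §1.9). In level $0$, it equals $1$ on such representations if and only if $K/F$ is unramified [CM]. This proves (2).

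Assertion (3) now follows from Theorem 1.1 and §1.2(2). ∎
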